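\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Remez inequality on $C^2$-domains]{The sharp asymptotic constant in the Remez inequality on $C^2$-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_n(\Om,\delta)$ be the largest uniform norm of a polynomial of degree $n$ that is bounded by one on a compact $C^2$-domain $\Om\subset\R^d$ outside a set of volume $\delta$. It is known that $\log R_n(\Om,\delta)$ has the order $n\delta^{1/(d+1)}$. We prove that the quotient converges as $\delta\to0$ and $n\delta^{1/(d+1)}\to\infty$, and identify the limit. We also find the limit of $R_n(\Om,\delta)$ when $n\delta^{1/(d+1)}$ is fixed. For centrally symmetric convex domains in the plane, the constant is an explicit function of the largest centro-affine curvature. The analogous formula fails by an arbitrarily large factor in every dimension $d\ge3$.
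\end{abstract}

\maketitle

\section{Introduction and Main Results}

The classical inequality of Remez \cite{Re} states that if a polynomial $P$ of degree at most $n$ satisfies $|P|\le1$ on $[-1,1]$ outside a set of length $\delta<2$, then
$$\|P\|_{[-1,1]}\le T_n\Bigl(\frac{2+\delta}{2-\delta}\Bigr).$$
Here $T_n$ is the Chebyshev polynomial and $\|\cdot\|_K$ is the uniform norm on $K$. This bound is attained. Its logarithm is asymptotic to $n\sqrt{2\delta}$ as $\delta\to0$ and $n\sqrt\delta\to\infty$.

Let $\Pi_n^d$ be the space of real polynomials of total degree at most $n$ in $d$ variables, and let $|E|$ denote Lebesgue measure. For a compact set $\Om\subset\R^d$, put
$$R_n(\Om,\delta):=\sup\bigl\{\|P\|_\Om:\ P\in\Pi_n^d,\ \ |\{x\in\Om:\ |P(x)|>1\}|\le\delta\bigr\}.$$
Allowing complex coefficients does not change this quantity, as one sees by taking the real part of a unimodular multiple of $P$. Brudnyi and Ganzburg \cite{BG} proved that for a convex body $\Om$,
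\begin{equation}\label{BG}
R_n(\Om,\delta)\le T_n\Bigl(\frac{1+(\delta/|\Om|)^{1/d}}{1-(\delta/|\Om|)^{1/d}}\Bigr).
\end{equation}
This is sharp for cones; see \cite{Ga} for weighted versions. On smooth domains the growth is slower. By the work of Kro\'o and Schmidt \cite{KS} and Kro\'o \cite{Kr}, the correct order of $\log R_n(\Om,\delta)$ is then $n\delta^{1/(d+1)}$. The constants in the known upper and lower estimates differ, and to our knowledge it has remained open whether an asymptotic formula holds. In this paper we prove such a formula on every compact $C^2$-domain, convex or not.

Throughout, $d\ge2$, and $\Om\subset\R^d$ is a compact $C^2$-domain, that is, the closure of a bounded open set lying locally on one side of its $C^2$ boundary $\Gamma$. We write $z=(z',z_d)\in\C^{d-1}\times\C$ and $z\cdot w=\sum z_jw_j$, and denote the Euclidean norm by $|z|$. The \emph{coordinates at} $\xi\in\Gamma$ are orthonormal coordinates with origin $\xi$ and last axis along the inner normal. Near $\xi$, the domain is given in these coordinates by
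\begin{equation}\label{graph}
x_d\ge q_\xi(x')+o(|x'|^2),
\end{equation}
where $q_\xi$ is a quadratic form and the remainder is uniform in $\xi$. Set
$$\Phi_\xi(z):=\bigl(z',\,q_\xi(z')+z_d^2\bigr),\qquad \mu(E):=\int_E|x_d|\,dx .$$
If $E\subset\R^d$ is symmetric in $x_d$, then $|\Phi_\xi(rE)|=r^{d+1}\mu(E)$ for $r>0$.

Let $\mathcal L$ be the class of plurisubharmonic (psh) functions $u$ on $\C^d$ such that $u(z)-\log(1+|z|)$ is bounded above. Let $V:=\sup\{u\in\mathcal L:\ u\le0\text{ on }\Om\}$ be the Siciak--Zakharyuta extremal function of $\Om$. We call a norm on $\R^d$ \emph{admissible} if it is even in the last variable. We will show that for each $\xi\in\Gamma$ the limit
\begin{equation}\label{Hxi}
H_\xi(y):=\lim_{r\to0+}r^{-1}V\bigl(\Phi_\xi(iry)\bigr),\qquad y\in\R^d,
\end{equation}
exists and is an admissible norm. The domain enters our formulas only through these norms.

\begin{defn}
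Let $H$ be an admissible norm.
\begin{enumerate}[\rm (i)]
\item Let $\mathcal P(H)$ consist of the psh functions $u\ge0$ on $\C^d$, even in $z_d$, for which $u(z)-H(\Im z)$ is bounded above. Write $E_u:=\{x\in\R^d:u(x)>0\}$ and
$$\Lambda(H):=\sup\bigl\{\|u\|_{\R^d}:\ u\in\mathcal P(H),\ \mu(E_u)\le1\bigr\}.$$
\item Let $\mathcal B(H)$ consist of the entire functions $f$, even in $z_d$, for which $|f(z)|e^{-H(\Im z)}$ is bounded. For $\tau>0$, write
$$F_H(\tau):=\sup\bigl\{\|f\|_{\R^d}:\ f\in\mathcal B(H),\ \mu\{x\in\R^d:|f(x)|>1\}\le\tau^{d+1}\bigr\}.$$
\end{enumerate}
Finally, $\Lambda_\Om:=\sup_{\xi\in\Gamma}\Lambda(H_\xi)$ and $F_\Om(\tau):=\sup_{\xi\in\Gamma}F_{H_\xi}(\tau)$.
\end{defn}

Our main result is the following.

\begin{thm}\label{main}
Let $\Om\subset\R^d$ be a compact $C^2$-domain. Then $0<\Lambda_\Om<\infty$, and
\begin{equation}\label{main1}
\log R_n(\Om,\delta)=\bigl(\Lambda_\Om+o(1)\bigr)\,n\delta^{\frac1{d+1}}\qquad\text{as }\ \delta\to0,\ \ n\delta^{\frac1{d+1}}\to\infty .
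\end{equation}
Moreover, for every $\tau>0$,
\begin{equation}\label{main2}
\lim_{n\to\infty}R_n\bigl(\Om,(\tau/n)^{d+1}\bigr)=F_\Om(\tau).
\end{equation}
\end{thm}

\begin{rem}
\begin{enumerate}[\rm (i)]
\item In \eqref{main1}, the quantity $n\delta^{1/(d+1)}$ may tend to infinity arbitrarily slowly. The upper estimate holds as $\delta\to0$ uniformly for all $n\ge1$.
\item Let $B_H$ be the unit ball of $H$. Proposition~\ref{volume}, applied to $H$ and to the norm of the L\"owner ellipsoid of $B_H$, gives
$$d^{-1/2}\mu(B_H)^{-\frac1{d+1}}\le\Lambda(H)\le\mu(B_H)^{-\frac1{d+1}}.$$
The right-hand inequality is an equality when $H$ is Euclidean. We do not have a closed expression for $\Lambda(H)$ for a general norm.
\end{enumerate}
\end{rem}

For a convex domain, the natural candidates for extremal polynomials are Chebyshev polynomials of a linear function, with a cap as the exceptional set. Let $\kappa(\xi)$ be the Gaussian curvature of $\Gamma$ at $\xi$, and let $2b(\xi)$ be the width of $\Om$ in the direction of the normal at $\xi$. These candidates show that
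\begin{equation}\label{cap}
\Lambda_\Om\ge\Lambda_\Om^{\rm cap}:=\Bigl(\frac{d+1}{\omega_{d-1}}\Bigr)^{\frac1{d+1}}\max_{\xi\in\Gamma}\Bigl(\frac{\kappa(\xi)}{b(\xi)^{d+1}}\Bigr)^{\frac1{2d+2}},
\end{equation}
where $\omega_{d-1}$ is the volume of the unit ball of $\R^{d-1}$. For centrally symmetric bodies, whether equality always holds depends on the dimension.

\begin{thm}\label{convex}
\begin{enumerate}[\rm (i)]
\item If $\Om\subset\R^2$ is a centrally symmetric convex $C^2$-domain, then
$$\Lambda_\Om=\Lambda_\Om^{\rm cap}=\Bigl(\frac32\Bigr)^{1/3}\max_{\xi\in\Gamma}\Bigl(\frac{\kappa(\xi)}{b(\xi)^3}\Bigr)^{1/6}.$$
Among such domains of a given area, $\Lambda_\Om$ is smallest precisely for the ellipses.
\item For each $d\ge3$, the ratio $\Lambda_\Om/\Lambda_\Om^{\rm cap}$ is unbounded on the class of centrally symmetric convex bodies in $\R^d$ with $C^\infty$ boundary.
\end{enumerate}
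\end{thm}

The paper is organized as follows. In Section~\ref{sec2} we prove that $V\circ\Phi_\xi$, viewed at a small scale, is close to a norm of $\Im z$. The main difficulty is that $\xi$ has to be allowed to move with the scale, while $\Gamma$ is only $C^2$. We overcome it by showing that a lower bound for $V$ at one small scale persists at all smaller scales. Section~\ref{sec3} treats the two model problems. In Section~\ref{sec4} we obtain the upper estimates in Theorem~\ref{main} by a compactness argument, and the lower estimates by turning entire functions into polynomials. Theorem~\ref{convex} is proved in Section~\ref{sec5}.

We add a few comments on related work. In one variable, Tikhonov and Yuditskii \cite{TY} found the sharp Remez inequality on the circle, and Eichinger and Yuditskii \cite{EY} found the sharp pointwise asymptotics on an interval. Lemma~\ref{line} below is an analogue of the inequality of \cite{TY} for subharmonic functions on the line. For homogeneous polynomials, see \cite{KSY} and the asymptotically sharp result of Yattselev \cite{Ya} on the sphere. At interior points, the derivatives of $V$ in imaginary directions are familiar from \cite{BT,Ba,BLMR}, and \eqref{Hxi} is their boundary counterpart; see also \cite{Hu} for local Paley--Wiener models of polynomial spaces. A change of variables along parabolas tangent to a $C^2$ boundary, with a Jacobian vanishing to first order, was used by Dai and Prymak \cite{DP} for Bernstein inequalities. The map $\Phi_\xi$, which sends lines to parabolas, is of the same kind.

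\section{The extremal function near the boundary}\label{sec2}

Unless stated otherwise, $C,c>0$ denote constants that depend only on $\Om$. For $\xi\in\Gamma$ and $r>0$, put
$$W_{\xi,r}(z):=r^{-1}V\bigl(\Phi_\xi(rz)\bigr),\qquad z\in\C^d.$$
The goal of this section is the following proposition.

\begin{prop}\label{blowup}
\begin{enumerate}[\rm (i)]
\item For every $\xi\in\Gamma$ there is an admissible norm $H_\xi\le C|\cdot|$ such that $W_{\xi,r}(z)\to H_\xi(\Im z)$ locally uniformly as $r\to0$.
\item Let $\xi_k\in\Gamma$ and $r_k\to0$. Along a subsequence, $W_{\xi_k,r_k}(z)\to H(\Im z)$ locally uniformly, where $H$ is an admissible norm. Moreover, for each $\lambda<1$ we have $H_{\xi_k}\ge\lambda H$ for all large $k$ in this subsequence.
\end{enumerate}
\end{prop}

Fix $\rho_0>0$ such that $\Gamma$ is touched at every point by an inner and an outer ball of radius $\rho_0$. Since $\Om$ is a union of closed balls, $V$ is continuous and belongs to $\mathcal L$. We have $V(\bar z)=V(z)$, and $|P|\le\|P\|_\Om e^{nV}$ for $P\in\Pi_n^d$. We also use the standard fact that a psh function which is even in $z_d$ is a psh function of $(z',z_d^2)$. For background, see \cite{Kl}.

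The extremal function $V_0$ of the real unit ball is given by Lundin's formula \cite{Lu,Kl}:
\begin{equation}\label{lundin}
\cosh 2V_0(z)=|z|^2+|z\cdot z-1|.
\end{equation}

\begin{lem}\label{upperV}
\begin{enumerate}[\rm (i)]
\item In the coordinates at any $\xi\in\Gamma$,
$$V(x+w)\le C\bigl(|w|+(|w_d|+|x||w'|)^{1/2}\bigr),\qquad x\in\Om,\ w\in\C^d.$$
\item Let $x\in\Om$, $D=\min\{\dist(x,\Gamma),\rho_0\}$ and $0<M\le c\sqrt D$. Use the coordinates at a point of $\Gamma$ nearest to $x$. If $|w_j|\le M$ for $j<d$ and $|w_d|\le M\sqrt D$, then $x+\Re w\in\Om$ and $V(x+w)\le CM$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B\subset\Om$ be the ball of radius $\rho_0$ centered at $x$ if $\dist(x,\Gamma)\ge\rho_0$, and otherwise the inner ball at the boundary point nearest to $x$. Let $x^*$ be its center. Then $V(z)\le V_0((z-x^*)/\rho_0)$.

(i) The vector $a=(x-x^*)/\rho_0$ satisfies $|a|\le1$. It also satisfies $|a'|\le C|x|$, because the normal is a Lipschitz function on $\Gamma$. It remains to note that, by \eqref{lundin},
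$$2V_0(a+\zeta)^2\le\cosh2V_0(a+\zeta)-1\le4|a\cdot\zeta|+2|\zeta|^2,\qquad\zeta\in\C^d.$$

(ii) Write $(x+w-x^*)/\rho_0=a+iy$ with $a,y\in\R^d$. If the constant in the hypothesis is small, then $1-|a|^2\ge cD$, $|y|\le CM$ and $|a\cdot y|\le CM\sqrt D$. Since $\sqrt{s^2+4t^2}\le s+2t^2/s$ for $s>0$, formula \eqref{lundin} gives
\[
2V_0(a+iy)^2\le2|y|^2+\frac{2(a\cdot y)^2}{1-|a|^2}\le CM^2.\qedhere
\]
\end{proof}

We next introduce polynomials that peak at $\xi$. In the coordinates at $\xi$, let $p(z):=z\cdot z+\rho_0z_d$. The outer ball condition reads $|x|^2+2\rho_0x_d\ge0$ on $\Om$. Hence $\varrho:=\sqrt p$ is defined on $\Om$, and
\begin{equation}\label{rho}
|x|+|x_d|^{1/2}\le C\varrho(x),\qquad \varrho(x)\le L,\qquad x\in\Om,
\end{equation}
where $L$ depends only on $\Om$.

By the theorem of Ivanov and Totik \cite{IT}, for each $m\ge1$ there is a real polynomial $Q_m$ of degree at most $m$ such that $Q_m(0)=1$ and $|Q_m(t)|\le\min\{1,Ce^{-c\sqrt{m|t|}}\}$ on $[-L,L]$. We may take $Q_m$ even. The Bernstein--Walsh and Cauchy inequalities give $|Q_m(t)-1|\le Cm|t|$ for complex $|t|\le1/m$. Thus $\Psi_m:=Q_m(\sqrt p)$ belongs to $\Pi_m^d$ and satisfies
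\begin{align}
|\Psi_m(x)|&\le\min\bigl\{1,Ce^{-c\sqrt{m\varrho(x)}}\bigr\},&&x\in\Om,\label{peak1}\\
|\Psi_m(\Phi_\xi(z))-1|&\le Cm|z|,&&z\in\C^d,\ |z|\le c/m.\label{peak2}
\end{align}

\begin{lem}\label{equi}
If $\xi\in\Gamma$, $Rr\le c$ and $|z|,|\tilde z|\le R$, then
$$0\le W_{\xi,r}(z)\le C|z|,\qquad|W_{\xi,r}(z)-W_{\xi,r}(\tilde z)|\le C\bigl(R|z-\tilde z|\bigr)^{1/2}.$$
\end{lem}

\begin{proof}
Since $W_{\xi,r}(Rz)=RW_{\xi,Rr}(z)$, we may assume that $R=1$. The first estimate is Lemma~\ref{upperV}(i) with $x=0$.

Put $\eta=|z-\tilde z|$ and $w=\Phi_\xi(r\tilde z)-\Phi_\xi(rz)$. Then $|w'|\le\eta r$ and $|w_d|\le C\eta r^2$, so
$$V(x+w)\le C\sqrt\eta\,\bigl(r+\sqrt{r|x|}\bigr),\qquad x\in\Om.$$
By \eqref{peak2}, we can choose an integer $m$ comparable to $1/r$ such that $|\Psi_m(\Phi_\xi(rz))|\ge\frac12$. The function $\psi=m^{-1}\log|\Psi_m|$ lies in $\mathcal L$. By \eqref{rho} and \eqref{peak1}, it satisfies $\psi(x)\le Cr-c\sqrt{r|x|}$ on $\Om$. So there are constants $A,A'$, depending only on $\Om$, for which
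$$v:=V(\cdot+w)+A\sqrt\eta\,\psi-A'\sqrt\eta\,r\le0\quad\text{on }\Om.$$
As $v/(1+A\sqrt\eta)\in\mathcal L$, we have $v\le(1+A\sqrt\eta)V$ everywhere. At the point $\Phi_\xi(rz)$ this gives $W_{\xi,r}(\tilde z)\le W_{\xi,r}(z)+C\sqrt\eta$. Interchanging $z$ and $\tilde z$ finishes the proof.
\end{proof}

The next lemma passes from one scale to all smaller ones.

\begin{lem}\label{propagate}
Given an admissible norm $H$ and $\eps>0$, there is $\eta>0$ with the following property. If $\xi\in\Gamma$, $0<r\le\eta$ and $W_{\xi,r}(z)\ge H(\Im z)-\eta$ for $|z|\le2$, then
$$W_{\xi,r}(z)\ge H(\Im z)-\eps|z|,\qquad|z|\le\tfrac12 .$$
\end{lem}

\begin{proof}
Let $m_H|y|\le H(y)\le M_H|y|$ with $m_H>0$. Choose $\alpha\in(0,1)$ so small that $2\alpha M_H+3\beta\le\eps$, where $\beta:=\alpha m_H/2$. The function
$$h(z):=(1-\alpha)H(\Im z)-\beta\Re(z\cdot z)$$
is continuous, psh, even in $z_d$, and nonpositive on $\R^d$. Since $\Re(z\cdot z)=|z|^2-2|\Im z|^2$, we have $h(z)\le H(\Im z)-\beta$ for $|z|=1$.

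The domain may protrude from its osculating paraboloid, so we widen the paraboloid slightly. Put $\sigma=\beta/(4M_H)$ and
$$\widetilde\Phi(z):=\bigl(z',\,q_\xi(z')-\sigma^2z'\cdot z'+z_d^2\bigr).$$
The equation $\widetilde\Phi(r\tilde z)=\Phi_\xi(rz)$ means that $\tilde z'=z'$ and $\tilde z_d^2-z_d^2=\sigma^2z'\cdot z'$. Given either of $z,\tilde z$, it can be solved for the other with $|z-\tilde z|\le\sigma|z'|$. Hence, if $\eta\le\beta/4$, the hypothesis yields
$$r^{-1}V(\widetilde\Phi(r\tilde z))\ge H(\Im\tilde z)-\beta/2>h(\tilde z),\qquad|\tilde z|=1.$$

Define $U(\widetilde\Phi(r\tilde z)):=\max\{V(\widetilde\Phi(r\tilde z)),rh(\tilde z)\}$ for $|\tilde z|\le1$, and $U:=V$ elsewhere. The last inequality shows that $U\in\mathcal L$. If $\eta$ is small, then by \eqref{graph} any $\tilde z$ with $|\tilde z|\le1$ and $\widetilde\Phi(r\tilde z)\in\Om$ is real. So $U\le0$ on $\Om$, and therefore $U\le V$.

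Finally, let $|z|\le\frac12$. The corresponding $\tilde z$ satisfies $|\tilde z|\le2|z|\le1$, and
\[
W_{\xi,r}(z)\ge h(\tilde z)\ge H(\Im z)-(M_H\sigma+2\alpha M_H+2\beta)|z|\ge H(\Im z)-\eps|z|.\qedhere
\]
\end{proof}

We also need the following result from \cite[Section 16.2]{H2}. If $W\not\equiv-\infty$ is psh on $\C^d$ and $W(z)\le C|\Im z|$, then there is a convex, positively homogeneous function $H$ on $\R^d$ such that
\begin{equation}\label{horm}
W(z)\le H(\Im z),\qquad t^{-1}W(tz)\to H(\Im z)\ \text{ in }L^1_{\rm loc}(\C^d)\text{ as }t\to\infty.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{blowup}]
Let $\xi_k\in\Gamma$ and $r_k\to0$. By Lemma~\ref{equi}, a subsequence of $W_{\xi_k,r_k}$ converges locally uniformly to a continuous psh function $W$ with $0\le W(z)\le C|z|$. By \eqref{graph}, $W$ vanishes at the real points with $x_d\ne0$, and so on all of $\R^d$. The Phragm\'en--Lindel\"of theorem, applied to $\zeta\mapsto W(x+\zeta y)$, gives $W(z)\le C|\Im z|$.

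Let $H$ be as in \eqref{horm}. By Lemma~\ref{equi}, the convergence in \eqref{horm} is locally uniform. The function $W$ is invariant under conjugation and even in $z_d$. Hence $H$ is a seminorm, even in $y_d$, and $H\le C|\cdot|$.

To see that $H$ is a norm, compare $V$ with the Green function of an interval composed with a coordinate or with $p$. This gives $V(z)\ge c|\Im z|$ for $|z|\le1$, and $V(z)\ge c|p(z)|^{1/2}$ whenever $-1\le p(z)\le0$. The first bound shows that $H(y)\ge c|y'|$. The second shows that $H(0,1)>0$, since $p(\Phi_\xi(0,ir))=r^4-\rho_0r^2$.

Fix $\eps>0$, and take $\eta$ from Lemma~\ref{propagate}. For every sufficiently large $t$, we have $t^{-1}W(tz)\ge H(\Im z)-\eta/2$ for $|z|\le2$. For such a $t$ and all large $k$, the lemma applies to $W_{\xi_k,tr_k}$ and gives
\begin{equation}\label{allscales}
V(\Phi_{\xi_k}(z))\ge H(\Im z)-\eps|z|,\qquad|z|\le tr_k/2.
\end{equation}
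Letting $k\to\infty$, then $t\to\infty$, and then $\eps\to0$, we obtain $W(z)=H(\Im z)$.

Suppose now that all $\xi_k$ equal $\xi$. Then \eqref{allscales} shows that every subsequential limit of $W_{\xi,r}$ as $r\to0$ is at least $H(\Im z)$. Thus any two such limits dominate each other, which proves (i). For general $\xi_k$, \eqref{allscales} gives $H_{\xi_k}\ge H-\eps|\cdot|$ for large $k$. This completes the proof of (ii).
\end{proof}

\section{The model problems}\label{sec3}

Fix an admissible norm $H$. It is clear that $\Lambda(H)$ increases with $H$ and that $\Lambda(\lambda H)=\lambda\Lambda(H)$ for $\lambda>0$. In this section we prove the following two results.

\begin{prop}\label{volume}
We have $\Lambda(H)\le\mu(B_H)^{-1/(d+1)}$, with equality if $H$ is Euclidean. Furthermore,
\begin{equation}\label{scale}
\|u\|_{\R^d}\le\Lambda(H)\,\mu(E_u)^{\frac1{d+1}},\qquad u\in\mathcal P(H).
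\end{equation}
\end{prop}

\begin{prop}\label{entire}
We have $\sup_{\tau>0}\tau^{-1}\log F_H(\tau)=\Lambda(H)$. The function $F_\Om$ is finite and continuous on $(0,\infty)$.
\end{prop}

\subsection{Two lemmas}
The first lemma concerns restrictions of psh functions to $\R^d$, and holds for $d=1$ as well. Let $\Delta$ be the closed unit polydisc and $I=[-1,1]^d$.

\begin{lem}\label{real}
Let $v$ be psh near $\Delta$, with $0\le v\le A$ on $\Delta$.
\begin{enumerate}[\rm (i)]
\item For $w\in\frac12\Delta$, we have $v(w)\le\|v\|_I+C_dA|w|$.
\item If $v(0)\ge a>0$, then $|\{x\in I:v(x)>0\}|\ge c(a,A,d)>0$.
\end{enumerate}
In addition, let $v_k\ge0$ be locally uniformly bounded psh functions on $\C^d$ that converge in $L^1_{\rm loc}(\C^d)$ to a psh function $v$. Then
\begin{enumerate}[\rm (i)]
\setcounter{enumi}{2}
\item $v_k\to v$ in $L^1_{\rm loc}(\R^d)$, and $\limsup v_k(z_k)\le v(z)$ whenever $z_k\to z$.
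\end{enumerate}
\end{lem}

\begin{proof}
Consider harmonic measure in the upper or lower unit half-disc at a point $\zeta$ with $|\zeta|\le\frac12$. On the diameter it is dominated by the Poisson measure of the half-plane, and the arc has mass at most $C|\zeta|$. Applying this in each variable, we get
\begin{equation}\label{poisson}
v(w)\le\int_Iv\,dP_w+C_dA|w|,\qquad w\in\tfrac12\Delta.
\end{equation}
Here $P_w$ is the product of the Poisson measures at $w_1,\dots,w_d$, a real $w_j$ contributing a point mass. This proves (i).

Let $v^\eps(x)$ be the mean of $v$ over $x+\eps\Delta$. The mean of $P_w$ over $w\in\eps\Delta$ has density $K_\eps(t)=\eps^{-d}K(t/\eps)$, where $K$ is a fixed bounded even probability density. Hence, for $\eps\le\frac12$,
\begin{equation}\label{avg}
v(0)\le v^\eps(0)\le\int_Iv(t)K_\eps(t)\,dt+C_dA\eps.
\end{equation}
Choosing $\eps$ with $C_dA\eps\le a/2$ proves (ii).

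The second assertion of (iii) follows from $v_k(z_k)\le v_k^\eps(z_k)\to v^\eps(z)$ by letting $\eps\to0$. It implies that $(v_k-v)^+\to0$ in $L^1_{\rm loc}(\R^d)$. Now let $\varphi\ge0$ be continuous with compact support in $\R^d$. We apply \eqref{avg} to the real translates of $v_k$ and integrate against $\varphi$ to obtain
$$\int v\varphi\le\int v^\eps\varphi=\lim_{k\to\infty}\int v_k^\eps\varphi\le\liminf_{k\to\infty}\int v_k\cdot\bigl(\varphi*(K_\eps\mathbf 1_I)\bigr)+O(\eps).$$
As $\eps\to0$, the convolution tends to $\varphi$ in $L^1$, and its support stays bounded. So $\int v\varphi\le\liminf\int v_k\varphi$, and (iii) follows.
\end{proof}

A subset of a translate of $I$ with Lebesgue measure at least $c>0$ has $\mu$-measure bounded below in terms of $c$ and $d$. Thus part (ii) and upper semicontinuity give the following fact:
\begin{equation}\label{compact}
\text{if $u\in\mathcal P(H)$, $\mu(E_u)<\infty$ and $\eps>0$, then $\{x\in\R^d:u(x)\ge\eps\}$ is compact.}
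\end{equation}

\begin{lem}\label{line}
Let $f\ge0$ be subharmonic on $\C$, with $f(\zeta)-|\Im\zeta|$ bounded above. Then $|\{t\in\R:f(t)>0\}|\ge2f(0)$.
\end{lem}

\begin{proof}
We may assume that this set has finite length $\ell$. Let $0<\eps<f(0)$. By Lemma~\ref{real}(ii), the set $\{t\in\R:f(t)\ge\eps\}$ is compact. Cover it by a finite union $O$ of open intervals with disjoint closures, with $|O|\le\ell+\eps$. Let $(-\alpha,\beta)$ be the interval containing $0$. Denote the endpoints of the other intervals by $a_j,b_j$, where $|a_j|<|b_j|$, and put
$$\Theta(\zeta):=(\zeta+\alpha)(\zeta-\beta)\prod_j\frac{\zeta-b_j}{\zeta-a_j}.$$

For $\Im\zeta>0$, adding the arguments of the factors gives $\arg\Theta(\zeta)=\pi-\theta_++\theta_-$. Here $\theta_\pm\in(0,\pi)$ is the angle subtended at $\zeta$ by $\{t\in\R\setminus O:\pm t>0\}$. Also, $\Theta<0$ on $O$. Thus $\Theta$ omits $[0,\infty)$ on $G:=(\C\setminus\R)\cup O$, and $h:=\Re\sqrt{-\Theta}$ is positive and harmonic on $G$.

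Since $\Theta(\zeta)=\zeta^2+O(|\zeta|)$ at infinity, $h(\zeta)-|\Im\zeta|$ is bounded below. So $f-\eps-h$ is subharmonic and bounded above on $G$, and its upper limit at each finite boundary point is nonpositive. The extended maximum principle gives $f(0)\le\eps+h(0)$.

Let $\ell_\pm$ be the lengths of the positive and negative parts of $O$. Number the positive intervals from left to right, and put $s_j=\beta+\sum_{i\le j}(b_i-a_i)$. Then $a_j\ge s_{j-1}$, so $b_j/a_j\le s_j/s_{j-1}$. Hence $\beta\prod_{a_j>0}b_j/a_j\le\ell_+$. The negative side is treated in the same way. Therefore $h(0)\le\sqrt{\ell_-\ell_+}\le(\ell+\eps)/2$, and it remains to let $\eps\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{volume}}
Let $u\in\mathcal P(H)$. We remove the weight in $\mu$ by adding one variable. For $(z',w)\in\C^{d-1}\times\C^2$ and $(y',s)\in\R^{d-1}\times\R^2$, set
$$U(z',w):=u\bigl(z',\sqrt{w\cdot w}\bigr),\qquad\widetilde H(y',s):=H(y',|s|).$$
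The function $U$ is psh. Since $|\Im\sqrt{w\cdot w}|\le|\Im w|$ and $H$ is nondecreasing in $|y_d|$, the difference $U(Z)-\widetilde H(\Im Z)$ is bounded above on $\C^{d+1}$. The sets $E=\{U>0\}\cap\R^{d+1}$ and $\{\widetilde H\le1\}$ have volumes $\pi\mu(E_u)$ and $\pi\mu(B_H)$, respectively.

Take $X\in\R^{d+1}$, and let $a=U(X)$. By Lemma~\ref{line}, for each unit vector $e$ the set $E_e=\{t\in\R:X+te\in E\}$ has length at least $2a/\widetilde H(e)$. Among sets of a given length, the integral of $|t|^d$ is least for the centered interval. Hence
$$\pi\mu(E_u)=\frac12\int_{\mathbb S^d}\int_{E_e}|t|^d\,dt\,de\ge\frac1{d+1}\int_{\mathbb S^d}\Bigl(\frac a{\widetilde H(e)}\Bigr)^{d+1}de=\pi a^{d+1}\mu(B_H).$$
This proves the upper bound for $\Lambda(H)$. It also proves \eqref{scale} when $\mu(E_u)=0$. When $0<\mu(E_u)<\infty$, inequality \eqref{scale} follows by rescaling: the map $u\mapsto\lambda u(\cdot/\lambda)$ preserves $\mathcal P(H)$ and multiplies $\mu(E_u)$ by $\lambda^{d+1}$.

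Finally, suppose that $Q=H^2$ is a quadratic form. The psh function $u(z)=|\Im\sqrt{Q(z)-1}|$ satisfies $u(z)^2\le1+Q(\Im z)$, $u(0)=1$ and $\mu(E_u)=\mu(B_H)$. Now \eqref{scale} gives the reverse inequality for $\Lambda(H)$.\qed

\medskip
Every admissible norm dominates a multiple of the Euclidean norm, and $H_\xi\le C|\cdot|$. We conclude that $0<\Lambda_\Om<\infty$.

\subsection{Proof of Proposition~\ref{entire}}
We use the Ohsawa--Takegoshi theorem \cite{OT} in the following form. If $\varphi$ is psh on $\C^d$ and $\varphi(z_0)>-\infty$, then there is an entire function $f$ such that
\begin{equation}\label{OT}
f(z_0)=e^{\varphi(z_0)},\qquad\int_{\C^d}|f|^2e^{-2\varphi}(1+|z-z_0|^2)^{-d-1}\le C_d.
\end{equation}
To deduce this from the usual statement for bounded pseudoconvex domains, take $z_0=0$ and consider $\{(\zeta,s)\in\C^d\times\C:|\zeta|^2+|s|^2<1,\ s\ne0\}$ with the weight $e^{-2\varphi(\zeta/s)}$. Extend the constant $e^{\varphi(0)}$ from $\{\zeta=0\}$, and average the extension over the rotations $(\zeta,s)\mapsto e^{i\theta}(\zeta,s)$. The result has the form $f(\zeta/s)$, and integration in $s$ gives \eqref{OT}.

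Applying \eqref{scale} to $\log^+|f|$ for $f\in\mathcal B(H)$ shows that $\log F_H(\tau)\le\Lambda(H)\tau$.

For the converse, let $u\in\mathcal P(H)$ with $\mu(E_u)\le1$, let $x_0\in\R^d$, and let $\eps>0$. The compact set in \eqref{compact} has an open neighborhood $N\subset\R^d$ with $\mu(N)\le(1+\eps)^{d+1}$. By a rescaled form of Lemma~\ref{real}(i), there is $\theta\in(0,1)$ such that $u\le2\eps$ at all complex points within distance $\theta$ of $\R^d\setminus N$.

Apply \eqref{OT} with $z_0=x_0$ and $\varphi=\lambda u$, where $\lambda>0$. Below, $C_1$ and $C_2$ are independent of $\lambda$. The mean value inequality gives
$$|f(z)|\le C_1(1+|z|)^{d+1}\exp\Bigl(\lambda\sup_{|w|\le\theta}u(z+w)\Bigr).$$
The even and odd parts of $f$ with respect to $z_d$ obey the same bound. One of them, say $f_1$, satisfies $|f_1(x_0)|\ge\frac12e^{\lambda u(x_0)}$. With $s=(1+|x_0|)^{-1}$, put
$$g(z):=f_1(z)^2\prod_{j=1}^d\Bigl(\frac{\sin sz_j}{sz_j}\Bigr)^{2d+2}.$$
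Then $g\in\mathcal B((2\lambda+C_2)H)$, $|g|\le C_2e^{4\lambda\eps}$ on $\R^d\setminus N$, and $|g(x_0)|\ge C_2^{-1}e^{2\lambda u(x_0)}$. After a dilation, this yields
$$F_H\bigl((1+\eps)(2\lambda+C_2)\bigr)\ge C_2^{-2}e^{2\lambda(u(x_0)-2\eps)}.$$
Letting $\lambda\to\infty$ and then $\eps\to0$ proves the first assertion.

In particular, $1\le F_\Om(\tau)\le e^{\Lambda_\Om\tau}$. To prove continuity, fix $T,\eta>0$. Let $f$ compete in the definition of $F_{H_\xi}(\tau)$ for some $\xi\in\Gamma$ and $\tau\le T$, and suppose that $\|f\|_{\R^d}>1+\eta$. Then $|f|=1+\eta/2$ at some real point. By Bernstein's inequality, $|\nabla f|\le Ce^{\Lambda_\Om T}$ on $\R^d$. So $\mu\{1<|f|\le1+\eta\}\ge c_0$, where $c_0>0$ depends only on $\eta,T,\Om$. Passing to $f/(1+\eta)$, we see that $F_\Om(\tau)\le(1+\eta)F_\Om(\tau')$ whenever $\tau'>0$ and $\tau^{d+1}-(\tau')^{d+1}\le c_0$. Since $F_\Om$ is nondecreasing, it is continuous.\qed

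\section{The Remez inequality on general $C^2$-domains}\label{sec4}

In this section we prove Theorem~\ref{main}.

\subsection{Upper estimates}
We first locate the maximum of a nearly extremal polynomial.

\begin{lem}\label{locate}
Let $r_k\to0$, and let $P_k\in\Pi_{n_k}^d$ satisfy $|\{x\in\Om:|P_k(x)|>1\}|\le r_k^{d+1}$. Suppose that $M_k:=n_k^{-1}\log\|P_k\|_\Om\ge ar_k$ for some $a>0$. Then $M_k\to0$. Moreover, for large $k$ the maximum of $|P_k|$ on $\Om$ is attained at a point $\Phi_{\xi_k}(M_kz_k)$, where $\xi_k\in\Gamma$ and $(z_k)$ is a bounded sequence in $\R^d$.
\end{lem}

\begin{proof}
Let $x_k$ be a point of maximum. Inequality \eqref{BG}, applied on a ball of radius $\rho_0$ in $\Om$ containing $x_k$, shows that $M_k\to0$.

Let $\xi_k\in\Gamma$ be nearest to $x_k$, and let $D_k=\min\{\dist(x_k,\Gamma),\rho_0\}$. Suppose that $M_k\le c\sqrt{D_k}$, with $c$ as in Lemma~\ref{upperV}(ii). By that lemma, the function
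$$w\mapsto(n_kM_k)^{-1}\log^+\bigl|P_k\bigl(x_k+(M_kw',M_k\sqrt{D_k}\,w_d)\bigr)\bigr|$$
is at most $C$ on $\Delta$, and the real points of $\Delta$ correspond to points of $\Om$. This function equals $1$ at the origin. So Lemma~\ref{real}(ii) gives $r_k^{d+1}\ge cM_k^d\sqrt{D_k}$, and hence $\sqrt{D_k}\le Ca^{-d-1}M_k$.

In either case, $\sqrt{D_k}=O(M_k)$. For large $k$ we may therefore take $z_k=(0,\sqrt{D_k}/M_k)$.
\end{proof}

\begin{proof}[Proof of the upper estimate in \eqref{main1}]
Let $P_k$ be as in Lemma~\ref{locate}, with $M_k/r_k\to A\in(0,\infty]$. It suffices to show that $A\le\Lambda_\Om$. Put
$$v_k(z):=(n_kM_k)^{-1}\log^+|P_k(\Phi_{\xi_k}(M_kz))|.$$
Then $0\le v_k\le1+W_{\xi_k,M_k}$ and $v_k(z_k)=1$. Pass to a subsequence along which Proposition~\ref{blowup}(ii) holds for $W_{\xi_k,M_k}$ with a norm $H$, the points $z_k$ converge, and $v_k$ converges in $L^1_{\rm loc}(\C^d)$ to a psh function $v$. Then $v\in\mathcal P(H)$, and $\|v\|_{\R^d}\ge1$ by Lemma~\ref{real}(iii).

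Let $K\subset\{x\in\R^d:x_d\ne0\}$ be compact and symmetric in $x_d$. By \eqref{graph}, $\Phi_{\xi_k}(M_kK)\subset\Om$ for large $k$, and then
$$\mu\{x\in K:v_k(x)>0\}\le(r_k/M_k)^{d+1}.$$
By Lemma~\ref{real}(iii), $v_k\to v$ in measure on $K$. Since $K$ is arbitrary, $\mu(E_v)\le A^{-d-1}$. Now \eqref{scale} gives $A\le\Lambda(H)$.

Finally, for each $\lambda\in(0,1)$ and large $k$, we have $\lambda\Lambda(H)\le\Lambda(H_{\xi_k})\le\Lambda_\Om$.
\end{proof}

\begin{proof}[Proof of the upper estimate in \eqref{main2}]
Let $P_n$ compete in the definition of $R_n(\Om,(\tau/n)^{d+1})$, and suppose that $\|P_n\|_\Om\to A>1$ along a subsequence. The estimate just proved shows that $A<\infty$. Lemma~\ref{locate} applies, with $M_n$ comparable to $1/n$, and provides points $\xi_n\in\Gamma$.

The entire functions $f_n(z):=P_n(\Phi_{\xi_n}(z/n))$ satisfy $|f_n|\le\|P_n\|_\Om\exp W_{\xi_n,1/n}$. Pass to a subsequence as in Proposition~\ref{blowup}(ii), and then to a further one along which $f_n$ converges locally uniformly. The limit $f$ lies in $\mathcal B(H)$, and $\|f\|_{\R^d}=A$ by Lemma~\ref{locate}. As in the preceding proof, $\mu\{|f|>1\}\le\tau^{d+1}$.

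For $\lambda\in(0,1)$ and large $n$, we have $f(\lambda\,\cdot)\in\mathcal B(H_{\xi_n})$. Thus $A\le F_\Om(\tau/\lambda)$, and the continuity of $F_\Om$ gives $A\le F_\Om(\tau)$.
\end{proof}

\subsection{Lower estimates}
We use H\"ormander's theorem \cite[Theorem 4.4.2]{H1}. If $\varphi$ is psh on $\C^d$ and $\omega$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\omega|^2e^{-2\varphi}<\infty$, then $\bar\partial v=\omega$ has a solution satisfying
\begin{equation}\label{dbar}
\int_{\C^d}|v|^2e^{-2\varphi}(1+|\zeta|^2)^{-2}\le\int_{\C^d}|\omega|^2e^{-2\varphi}.
\end{equation}

\begin{proof}[Proof of the lower estimate in \eqref{main2}]
Fix $\xi\in\Gamma$, and write $H=H_\xi$ and $\Phi=\Phi_\xi$. Let $0<\tau'<\tau$, and let $f\in\mathcal B(H)$ satisfy $\mu\{|f|>1\}\le(\tau')^{d+1}$. Since $F_\Om$ is continuous, it is enough to prove that
\begin{equation}\label{goal}
\liminf_{n\to\infty}R_n\bigl(\Om,(\tau/n)^{d+1}\bigr)\ge|f(x_0)|
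\end{equation}
for every $x_0\in\R^d$ with nonzero last coordinate. In this proof, constants may depend on $f$, but not on $n$ or on the parameter $R\ge1$ introduced below.

First, we localize $f$. Let $0<\eps<\frac16$ and $\lambda=1-3\eps$. Choose $\beta>0$ with $4\beta|y|\le\eps H(y)$ for all $y\in\R^d$, and set
$$g(z):=f(\lambda z)e^{-\beta\,z\cdot z/R}.$$
For $R\le|z|\le2R$ we have $\Re(z\cdot z)\ge R^2-4R|\Im z|$, and so
\begin{equation}\label{annulus}
|g(z)|\le Ce^{(1-2\eps)H(\Im z)-\beta R}.
\end{equation}

We work in the variable $\zeta=(nx',n^2x_d)$, in which $x=\Phi(z/n)$ becomes $\zeta=\Phi(z)$. Since $g$ is even in $z_d$, we have $g=G\circ\Phi$ with $G$ entire. Choose a smooth function $0\le\chi\le1$ that equals $1$ on $\Phi(\{|z|\le R\})$ and is supported in $\Phi(\{|z|\le2R\})$. By dilating a cutoff for $R=1$, we may arrange that $|\bar\partial\chi|\le C$.

Second, we correct $\chi G$ to a polynomial. Let $\varphi(\zeta):=(1-2\eps)nV(x)$. By \eqref{annulus} and Proposition~\ref{blowup}(i), we have $|G\bar\partial\chi|\le Ce^{\varphi-\beta R}$ for $n\ge n_0(R)$. The support of $\chi$ has volume at most $CR^{2d+2}$. Let $v$ be the solution of $\bar\partial v=G\bar\partial\chi$ given by \eqref{dbar}. Then $P:=\chi G-v$ is entire.

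For $0<\theta<1$, the standard interior estimate on the ball $B(\zeta,\theta)\subset\C^d$ reads
$$|v(\zeta)|\le C_\theta\bigl(\|v\|_{L^2(B(\zeta,\theta))}+\|\bar\partial v\|_{B(\zeta,\theta)}\bigr).$$
Consequently,
\begin{equation}\label{vbound}
|v(\zeta)|\le C_\theta R^{d+1}e^{-\beta R}(1+|\zeta|)^2\exp\Bigl(\sup_{B(\zeta,\theta)}\varphi\Bigr),\qquad\zeta\in\C^d.
\end{equation}
Since $V\in\mathcal L$, it follows that $P$ is a polynomial of degree at most $(1-2\eps)n+2$.

For $x\in\Om$, Lemma~\ref{upperV}(i) and \eqref{rho} give
$$\sup_{B(\zeta,\theta)}\varphi\le C\sqrt\theta\,\bigl(1+\sqrt{n\varrho(x)}\bigr),\qquad1+|\zeta|\le C(1+n\varrho(x))^2.$$
Let $\Psi:=\Psi_{\lfloor\eps n\rfloor}$, and take $\theta$ to be a small multiple of $\eps$. Then \eqref{peak1} and \eqref{vbound} show that $|v\Psi|\le C_\eps R^{d+1}e^{-\beta R}$ on $\Om$. Now fix $R>2|x_0|$ so large that this bound is at most $\eps$ and $e^{-4\beta|x_0|^2/R}\ge1-\eps$.

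Finally, consider $S:=P\Psi/(1+\eps)$ as a polynomial in $x$. Its degree is at most $n$ for large $n$. Suppose that $x\in\Om$ and $|S(x)|>1$. Then $|\chi G|>1$ at the corresponding $\zeta$, so $x=\Phi(z/n)$ with $|z|\le2R$. If $z$ is real, then $|f(\lambda z)|>1$. If $z$ is not real, then $x_d<q_\xi(x')$, and by \eqref{graph} such points form a set of volume $o(n^{-d-1})$. Thus
$$|\{x\in\Om:|S(x)|>1\}|\le\bigl((\tau'/\lambda)^{d+1}+o(1)\bigr)n^{-d-1}\le(\tau/n)^{d+1}$$
for small $\eps$ and large $n$.

On the other hand, the point $\Phi(x_0/(\lambda n))$ lies in $\Om$ for large $n$. For small $\eps$, \eqref{peak2} shows that at this point
$$(1+\eps)|S|\ge(1-\eps)(1-C\eps|x_0|)|f(x_0)|-\eps.$$
Letting $n\to\infty$ and then $\eps\to0$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of the lower estimate in \eqref{main1}]
Fix $\tau>0$. Put $r=\delta^{1/(d+1)}$ and $m=\lceil\tau/r\rceil$. Raising a polynomial to a positive power does not change the set where its modulus exceeds one. Hence
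$$\log R_n(\Om,\delta)\ge\lfloor n/m\rfloor\log R_m\bigl(\Om,(\tau/m)^{d+1}\bigr).$$
As $r\to0$ and $nr\to\infty$, we have $m\to\infty$ and $\lfloor n/m\rfloor=(1+o(1))nr/\tau$. By \eqref{main2}, the lower limit of $(nr)^{-1}\log R_n(\Om,\delta)$ is at least $\tau^{-1}\log F_\Om(\tau)$. By Proposition~\ref{entire}, the supremum of this expression over $\tau$ is $\Lambda_\Om$. Theorem~\ref{main} is proved.
\end{proof}

\section{The constant for convex domains}\label{sec5}

We first verify \eqref{cap}. Let $\kappa=\kappa(\xi)>0$ and $b=b(\xi)$. In the coordinates at $\xi$, the cap $\{x\in\Om:x_d<\eta\}$ has volume
$$\delta=(1+o(1))\frac{\omega_{d-1}(2\eta)^{(d+1)/2}}{(d+1)\sqrt\kappa},\qquad\eta\to0.$$
The polynomial $T_n\bigl(\frac{2b+\eta-2x_d}{2b-\eta}\bigr)$ is bounded by one on the rest of $\Om$. At $\xi$ it equals $\cosh\bigl((1+o(1))n\sqrt{2\eta/b}\,\bigr)$. Together with \eqref{main1}, this gives \eqref{cap}.

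For the unit ball $\mathbb B^d$, we have $q_\xi(x')=|x'|^2/2$. By \eqref{lundin},
$$\cosh2V(\Phi_\xi(iry))=1+2r^2\bigl(|y'|^2+2y_d^2\bigr)+O(r^4).$$
So $H_\xi(y)=(|y'|^2+2y_d^2)^{1/2}$ and $\mu(B_{H_\xi})=\omega_{d-1}/(d+1)$. Proposition~\ref{volume} now yields
\begin{equation}\label{ball}
\Lambda_{\mathbb B^d}=\Bigl(\frac{d+1}{\omega_{d-1}}\Bigr)^{\frac1{d+1}}.
\end{equation}

\subsection{Proof of Theorem~\ref{convex}(i)}
Place the center of $\Om$ at the origin, and let $k=\max_\Gamma\kappa/b^3$. We need a centro-affine analogue of Blaschke's rolling theorem, which follows from a Sturm-type argument.

\begin{lem}\label{roll}
Every point of $\Om$ belongs to a solid ellipse of area $\pi/\sqrt k$ contained in $\Om$.
\end{lem}

\begin{proof}
Parametrize $\Gamma$ by a $C^2$ curve $\gamma$ with $\det(\gamma,\gamma')=1$. Then $\gamma''=-a\gamma$, where $a=\kappa/b^3\in[0,k]$, and $\gamma(t+T)=-\gamma(t)$ with $T=|\Om|$. The domain $\Om$ is the intersection of the half-planes $\{x:\det(x,\gamma'(s))\le1\}$, $s\in\R$.

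Fix $s$, and put $\varphi(t)=\det(\gamma(t),\gamma'(s))$ and $J=\varphi^2+(\varphi')^2/k$. Then
$$J'=2\varphi\varphi'(1-a/k),\qquad J(s)=J(s+T)=1.$$
By convexity, $\varphi$ is nonincreasing on $[s,s+T]$, where it passes from $1$ to $-1$. So on this interval $J$ is first nonincreasing and then nondecreasing. As $J$ has period $T$, we get $J\le1$ everywhere.

Since $s$ is arbitrary, it follows that for every $t$ the ellipse
$$\bigl\{\alpha\gamma(t)+\beta k^{-1/2}\gamma'(t):\ \alpha^2+\beta^2\le1\bigr\}$$
lies in $\Om$. It has area $\pi/\sqrt k$ and contains the segment from $0$ to $\gamma(t)$.
\end{proof}

Apply the lemma to a point where a given polynomial attains its norm on $\Om$, and map the ellipse linearly onto $\mathbb B^2$. This gives $R_n(\Om,\delta)\le R_n(\mathbb B^2,\sqrt k\,\delta)$. By Theorem~\ref{main} and \eqref{ball}, we obtain $\Lambda_\Om\le(3/2)^{1/3}k^{1/6}$. The opposite inequality is \eqref{cap}.

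The lemma also shows that $|\Om|\ge\pi/\sqrt k$, with equality if and only if $\Om$ is an ellipse. This proves the last assertion of (i).\qed

\subsection{Proof of Theorem~\ref{convex}(ii)}
We make one principal curvature large while keeping the Gaussian curvature bounded. That this is possible is well known in the theory of the Monge--Amp\`ere equation; compare \cite{Wa}.

On $\R^{d-1}$, let $h_0(x')=|x'|^2/2$ and $A=\operatorname{diag}(\lambda,\lambda^{-1},1,\dots,1)$. Let $\chi$ be a smooth function, supported in $\{|x'|<1\}$, that equals $1$ for $|x'|\le\frac12$. Fix $\lambda\in(1,2)$ so close to $1$ that the Hessian of
$$h_1(x'):=h_0(x')+\chi(x')\bigl(h_0(Ax')-h_0(x')\bigr)$$
has all its eigenvalues in $[\frac12,2]$. Define recursively
$$h_{j+1}(x'):=h_1(x')+\tfrac1{16}(h_j-h_0)(4Ax'),\qquad j\ge1.$$
The last term is supported in $\{|x'|<\frac12\}$, and on this set $h_{j+1}(x')=\frac1{16}h_j(4Ax')$. Since $\det A=1$, induction shows that each $h_j$ is smooth and convex, with Hessian determinant at most $2^{d-1}$. Moreover, $h_j=h_0$ for $|x'|\ge1$, and $h_j(x')=h_0(A^jx')$ near the origin.

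Take a smooth centrally symmetric convex body whose boundary contains the graph of $h_0$ over $\{|x'|\le2\}$, this piece being disjoint from the opposite one. Replace $h_0$ by $h_j$, and make the symmetric change on the opposite piece. The resulting convex bodies $\Om_j$ have uniformly bounded diameters and Gaussian curvatures, and their widths are bounded below. Hence $\sup_j\Lambda^{\rm cap}_{\Om_j}<\infty$.

Let $\xi$ be the vertex of the graph, so that $q_\xi(x')=h_0(A^jx')$. Compare the extremal function of $\Om_j$ with the Green functions of its projections onto the coordinate axes at $\xi$. The tangential axes give $H_\xi(y)\ge c|y'|$, and the normal axis gives $H_\xi(y)\ge c(q_\xi(y')+y_d^2)^{1/2}$. Here $c>0$ depends only on $d$ and on the bound for the diameters. Therefore
$$H_\xi(y)\ge c\bigl(\lambda^{2j}y_1^2+y_2^2+\dots+y_d^2\bigr)^{1/2}.$$
By the Euclidean case of Proposition~\ref{volume}, $\Lambda_{\Om_j}\ge c\lambda^{j/(d+1)}\to\infty$.\qed

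\end{document}
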